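\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Generalized Lambert series and Fourier coefficients]{Generalized Lambert series, Fourier coefficients and a short proof of the two-parameter Ramanujan formula for $\zeta(2m+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit, Gupta, Kumar and Maji transformed the series
$\sum_{n\geq1}n^{N-2h}e^{-an^Nx}/(1-e^{-n^Nx})$, where $0<a\leq1$ and $x>0$, by means of Mellin transforms, Raabe's integral and Guinand's summation formula. We give a short proof of their main theorems, for every $N\in\mathbb{N}$ and every integer $h\geq N/2$, which uses none of these. As a function of $a$, the series has Fourier coefficients that are sums of a rational function, and one partial fraction decomposition produces all the terms of the transformation. Odd and even $N$ are handled together. The two-parameter generalizations of Ramanujan's formula for $\zeta(2m+1)$ and of the transformation of $\log\eta(z)$ come out of the same computation.
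\end{abstract}
\maketitle

\section{Introduction}\label{intro}

In the preliminary discourse to his treatise on heat \cite{fourier}, Fourier says that mathematical analysis ``brings together phenomena the most diverse, and discovers the hidden analogies which unite them''. The identities treated here contain Bernoulli polynomials, zeta values, Lambert series and series of digamma functions. We shall see that Fourier's own method traces all of them to the poles of a single rational function.

The prototype is Ramanujan's formula \cite[pp.~275--276]{berndt}. If $\alpha,\beta>0$, $\alpha\beta=\pi^2$ and $m$ is a non-zero integer, then
\begin{align}\label{ram}
\alpha^{-m}\bigg\{\frac{\zeta(2m+1)}{2}+\sum_{n=1}^{\infty}\frac{n^{-2m-1}}{e^{2\alpha n}-1}\bigg\}
&=(-\beta)^{-m}\bigg\{\frac{\zeta(2m+1)}{2}+\sum_{n=1}^{\infty}\frac{n^{-2m-1}}{e^{2\beta n}-1}\bigg\}\nonumber\\
&\quad-2^{2m}\sum_{r=0}^{m+1}\frac{(-1)^rB_{2r}B_{2m+2-2r}}{(2r)!\,(2m+2-2r)!}\alpha^{m+1-r}\beta^r.
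\end{align}
Here and below, $B_r$ and $B_r(a)$ are the Bernoulli numbers and polynomials. The surveys \cite{bs} and \cite{survey} describe the history of \eqref{ram}. The series in it are special cases of
\begin{equation}\label{L}
L(x,a):=\sum_{n=1}^{\infty}n^{N-2h}\frac{\exp(-an^Nx)}{1-\exp(-n^Nx)},
\end{equation}
whose case $a=1$ occurs on page 332 of the Lost Notebook \cite{lnb}. Kanemitsu, Tanigawa and Yoshimoto transformed \eqref{L} for $a=1$, $0<h\leq N/2$ in \cite{kty1}, and for $N$ even, $h\geq N/2$ in \cite{kty2}. Dixit and Maji \cite{dm} removed the restriction on $h$ when $a=1$. Then Dixit, Gupta, Kumar and Maji \cite{dgkm} allowed all $N$ and all $0<a\leq1$, and discovered that a series of digamma functions enters when $N$ is odd. The theorems stated below are theirs, and are cited with the numbering of the January 2018 arXiv version of \cite{dgkm}. Our contribution is the proof.

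Throughout the paper, $N$ and $h$ are positive integers with $h\geq N/2$, and
\[
x>0,\qquad 0<a\leq1,\qquad s:=\frac{N-2h+1}{N}.
\]
Thus $s<1$. Logarithms and powers take their principal values, $\gamma$ is Euler's constant, and $\psi=\Gamma'/\Gamma$. Let $\J:=\{-\frac{N-1}{2},-\frac{N-3}{2},\dots,\frac{N-1}{2}\}$. Its $N$ elements are integers for $N$ odd and half-integers for $N$ even. For $j\in\J$ and $k\in\mathbb{N}$, put
\[
\varepsilon_j:=(-1)^{j+\frac{N+1}{2}},\qquad
z_{j,k}:=\Big(\frac{2\pi k}{x}\Big)^{\frac1N}e^{\frac{i\pi j}{N}},\qquad
\Psi(z):=\frac{\psi(iz)+\psi(-iz)}{2}.
\]
The dual series in the transformation is
\begin{equation}\label{S}
S(x,a):=\frac{(-1)^{h+1}}{N}\Big(\frac{2\pi}{x}\Big)^{s}\sum_{j\in\J}e^{\frac{i\pi(1-2h)j}{N}}\sum_{k=1}^{\infty}\frac{U_{j,k}(a)}{k^{(2h-1)/N}},
\end{equation}
where
\begin{equation}\label{U}
U_{j,k}(a):=\begin{cases}
\dfrac{\cos(2\pi ka)}{e^{2\pi z_{j,k}}-1}+\dfrac{\varepsilon_j}{\pi}\sin(2\pi ka)\big(\log z_{j,k}-\Psi(z_{j,k})\big),&N\text{ odd},\\[3mm]
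\dfrac{\cos(2\pi ka)+i\varepsilon_j\sin(2\pi ka)}{e^{2\pi z_{j,k}}-1},&N\text{ even}.
\end{cases}
\end{equation}
We also need the finite sum
\begin{equation}\label{C}
C(x,a):=\frac{(-1)^{h+1}}{2}(2\pi)^{2h}\sum_{r=0}^{\lfloor h/N\rfloor}\Big(\frac{-1}{4\pi^2}\Big)^{rN}\frac{B_{2r}(a)B_{2h-2rN}}{(2r)!\,(2h-2rN)!}\,x^{2r-1}.
\end{equation}
The principal result of \cite{dgkm} reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{dgkm}}]\label{main}
If $s\neq-2\lfloor\frac hN-\frac12\rfloor$, then
\begin{align}\label{maineq}
L(x,a)&=\frac1N\Gamma(s)\zeta(s,a)x^{-s}-\sum_{r=0}^{\lfloor\frac hN-\frac12\rfloor}\frac{B_{2r+1}(a)}{(2r+1)!}\zeta\big(2h-(2r+1)N\big)x^{2r}\nonumber\\
&\quad+C(x,a)+S(x,a).
\end{align}
\end{theorem}

\begin{remark}
In \cite{dgkm}, the terms $r=0$ of the two finite sums are displayed separately, as $-(a-\frac12)\zeta(2h-N)$ and $\zeta(2h)/x$. The quantity $A_{N,j}(k/x)$ used there is $\pi z_{j,k}$, and for $N$ even our index $j$ is their $j+\frac12$.
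\end{remark}

\begin{remark}\label{integer}
The hypothesis of Theorem \ref{main} says exactly that $s\notin\mathbb{Z}$. Indeed, if $s\in\mathbb{Z}$, then $N$ divides $2h-1$. So $N$ is odd and $h=\frac{N+1}{2}+Nm$ for an integer $m\geq0$, whence $s=-2m$ and $\lfloor\frac hN-\frac12\rfloor=m$. The converse is obvious.
\end{remark}

The next theorem covers the excluded values of $h$ with $m\geq1$. For such $m$ and odd $N$, let
\[
V(x,a):=\sum_{k=1}^{\infty}\frac{1}{k^{2m+1}}\bigg\{\frac{\cos(2\pi ka)}{2}+\sum_{j\in\J}\bigg(\frac{\sin(2\pi ka)}{\pi}\Psi(z_{j,k})-\frac{\varepsilon_j\cos(2\pi ka)}{e^{2\pi z_{j,k}}-1}\bigg)\bigg\}.
\]

\begin{theorem}[{\cite[Theorem 1.3]{dgkm}}]\label{comp}
For $N$ odd and $h=\frac{N+1}{2}+Nm$ with $m\in\mathbb{N}$,
\begin{align}\label{compeq}
L(x,a)&=-\sum_{r=0}^{m-1}\frac{B_{2r+1}(a)}{(2r+1)!}\zeta\big(2N(m-r)+1\big)x^{2r}-\gamma\,\frac{B_{2m+1}(a)}{(2m+1)!}x^{2m}\nonumber\\
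&\quad+C(x,a)+\frac{(-1)^m}{N}\Big(\frac{x}{2\pi}\Big)^{2m}V(x,a).
\end{align}
\end{theorem}

\begin{remark}
The statement in the arXiv version cited has $(2m)!$ in the denominator of the term containing $\gamma$. This is a misprint: the proof given there, and \cite[Theorem 1.4]{dgkm}, both have $(2m+1)!$.
\end{remark}

A change of variables turns Theorem \ref{comp} into the two-parameter Ramanujan formula. For $N=a=1$, it is \eqref{ram} with $m>0$.

\begin{theorem}[{\cite[Theorem 1.4]{dgkm}}]\label{two}
Suppose that $N$ is odd, $m\in\mathbb{N}$, $\alpha,\beta>0$ and $\alpha\beta^N=\pi^{N+1}$. Then
\begin{align*}
&\alpha^{-\frac{2Nm}{N+1}}\bigg\{\sum_{r=0}^{m-1}\frac{B_{2r+1}(a)}{(2r+1)!}\zeta\big(2N(m-r)+1\big)(2^N\alpha)^{2r}+\sum_{n=1}^{\infty}\frac{n^{-2Nm-1}e^{-a(2n)^N\alpha}}{1-e^{-(2n)^N\alpha}}\bigg\}\\
&=\Big(-\beta^{\frac{2N}{N+1}}\Big)^{-m}\frac{2^{2m(N-1)}}{N}\bigg\{\frac{(-1)^{m+1}(2\pi)^{2m}N\gamma B_{2m+1}(a)}{(2m+1)!}+V(2^N\alpha,a)\bigg\}\\
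&\quad+(-1)^{m+\frac{N+3}{2}}2^{2Nm}\sum_{r=0}^{\lfloor\frac{N+1}{2N}+m\rfloor}\frac{(-1)^rB_{2r}(a)B_{N+1+2N(m-r)}}{(2r)!\,(N+1+2N(m-r))!}\,\alpha^{\frac{2r}{N+1}}\beta^{N+\frac{2N^2(m-r)}{N+1}},
\end{align*}
and in $V(2^N\alpha,a)$ we have $2\pi z_{j,k}=(2k)^{1/N}\beta e^{i\pi j/N}$.
\end{theorem}

The one value left is $m=0$. It gives a generalization of the transformation formula for the logarithm of the Dedekind eta function.

\begin{theorem}[{\cite[Theorem 1.10]{dgkm}}]\label{eta}
For $N$ odd and $h=\frac{N+1}{2}$,
\[
L(x,a)=\frac1N\bigg\{\Big(\frac12-a\Big)\big((N-1)\gamma-\log x\big)+\log\frac{\Gamma(a)}{\sqrt{2\pi}}\bigg\}+C(x,a)+S(x,a).
\]
\end{theorem}

The proof in \cite{dgkm} writes $L(x,a)$ as an inverse Mellin transform, moves the contour across five families of poles, and applies Hurwitz's formula and the functional equation of $\zeta$ to the remaining integral. For $N$ odd, Parseval's formula then leads to an infinite sum of Raabe integrals. This is evaluated by Guinand's summation formula, after a study of the asymptotics of Raabe's integral and of a conditionally convergent double integral. Theorem \ref{comp} further requires a double pole and a formula of Koyama and Kurokawa for $\zeta'(-2m,a)$. Later papers treat complex exponents when $a=1$ \cite{bdg} and apply the Lipschitz summation formula to related series with $N=1$ \cite{dk}, but we know of no other proof for general $N$ and $a$.

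Our proof keeps $x$ fixed and takes $a$ as the variable. The $k$th Fourier coefficient of $L(x,a)$ is simply
\[
\sum_{n=1}^{\infty}\frac{n^{N-2h}}{n^Nx+2\pi ik},
\]
and we sum this by partial fractions. The pole at the origin gives the Bernoulli polynomials. Each of the other $N$ poles gives a value of $\psi$, which is a logarithm plus a small remainder. The logarithms make up the Hurwitz zeta function, and the remainders make up $S(x,a)$. Of the tools listed in the previous paragraph, only Hurwitz's formula is retained, in order to recognize one term. Theorems \ref{comp} and \ref{two} do not need it.

The ingredients have a long history. Expanding in the parameter $a$ is the idea behind Kummer's series for $\log\Gamma(a)$ \cite{kummer}. Ramanujan himself approached \eqref{ram} through partial fractions (see \cite{bs}), and Chavan \cite{chavan} gave an elementary proof of \eqref{ram} from the partial fraction expansion of $\coth$. The work nearest to ours is that of Maw \cite[Section 5]{maw}, who studies series akin to those of \cite{dm,kty1} by partial fractions, writing $\sum_n(n^{2M}-z)^{-1}$ as a sum of cotangents. That evaluation needs an even exponent. For arbitrary $N$ we use the classical summation of rational series by means of $\psi$ \cite[Section 6.8]{as}. Similar sums of $\psi$ over $N$th roots appear in the functional equations of the extended higher Herglotz functions \cite{dgk}.

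The plan of the paper is the following. Section \ref{prelim} lists the textbook facts we use, and Section \ref{rational} carries out the partial fraction computation. Theorem \ref{main} is proved in Section \ref{secmain}, and Theorems \ref{comp}--\ref{eta} in Section \ref{secint}. Section \ref{con} contains some closing remarks, among them a short evaluation of the sum of Raabe integrals, which the earlier sections do not use.

\section{Preliminaries}\label{prelim}

For $f$ integrable on $(0,1)$ and $k\in\mathbb{Z}$, let $\widehat f(k):=\int_0^1f(a)e^{-2\pi ika}\dd a$. Integrable functions with the same Fourier coefficients agree almost everywhere \cite[Chapter I, Section 2]{katz}. If they are also continuous on $(0,1]$, they therefore agree on all of $(0,1]$, the point $a=1$ included. We call this the \emph{uniqueness theorem}.

For $\ell\geq1$, integration by parts gives the familiar values
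\begin{equation}\label{bern}
\widehat{B_\ell}(0)=0,\qquad \widehat{B_\ell}(k)=-\frac{\ell!}{(2\pi ik)^{\ell}}\quad(k\neq0).
\end{equation}
Hurwitz's formula \cite[Theorem 12.6]{apostol} states that $\zeta(\sigma,a)=\Gamma(1-\sigma)\sum_{k\neq0}(2\pi ik)^{\sigma-1}e^{2\pi ika}$ for $\Re(\sigma)<0$. Hence
\begin{equation}\label{hur}
\int_0^1\zeta(\sigma,a)e^{-2\pi ika}\dd a=\begin{cases}0,&k=0,\\ \Gamma(1-\sigma)(2\pi ik)^{\sigma-1},&k\neq0.\end{cases}
\end{equation}
Since $\zeta(\sigma,a)=a^{-\sigma}+\zeta(\sigma,a+1)$, the integral converges absolutely and locally uniformly in $\Re(\sigma)<1$. So \eqref{hur} holds in this larger half-plane by analytic continuation.

For non-real $\rho$, the digamma function satisfies \cite[6.3.16, 6.3.5, 6.3.7]{as}
\begin{gather}
\sum_{n=1}^{T}\frac{1}{n-\rho}=\log T-\psi(1-\rho)+o(1)\qquad(T\to\infty),\label{psisum}\\
\psi(1-\rho)=\psi(-\rho)-\frac1\rho=\psi(\rho)+\pi\cot(\pi\rho).\label{psife}
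\end{gather}
Stirling's formula for $\psi$ \cite[6.3.18]{as} shows that, as $\rho\to\infty$ along a non-real ray from the origin,
\begin{equation}\label{E}
E(\rho):=\log(-\rho)-\psi(1-\rho)-\frac{1}{2\rho}=O\big(|\rho|^{-2}\big).
\end{equation}
We also use $\Gamma(\sigma)\Gamma(1-\sigma)=\pi/\sin(\pi\sigma)$ and Euler's formula
\begin{equation}\label{euler}
\zeta(2r)=(-1)^{r+1}\frac{(2\pi)^{2r}B_{2r}}{2\,(2r)!}\qquad(r\geq0).
\end{equation}
Finally, we write $\zeta^*(n):=\zeta(n)$ for $n\neq1$ and $\zeta^*(1):=\gamma$.

\section{Some results on a series of rational functions}\label{rational}

For non-real $w$, define
\[
\Lambda(w):=-\sum_{\rho^N=w}\rho^{1-2h}\log(-\rho),
\]
where $\rho$ runs through the $N$th roots of $w$, none of which is real. The first lemma is the heart of the proof.

\begin{lemma}\label{pf}
For non-real $w$,
\begin{equation}\label{pfeq}
\sum_{n=1}^{\infty}\frac{n^{N-2h}}{n^N-w}=-\sum_{\ell=1}^{\lfloor2h/N\rfloor}\frac{\zeta^*(2h-\ell N)}{w^{\ell}}+\frac{\Lambda(w)}{N}+\frac1N\sum_{\rho^N=w}\rho^{1-2h}E(\rho).
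\end{equation}
\end{lemma}

\begin{proof}
A rational function vanishing at infinity is the sum of its principal parts, so
\[
\frac{t^{N-2h}}{t^N-w}=-\sum_{1\leq\ell<2h/N}\frac{1}{w^{\ell}\,t^{2h-\ell N}}+\frac1N\sum_{\rho^N=w}\frac{\rho^{1-2h}}{t-\rho}.
\]
Sum over $t=1,\dots,T$ and let $T\to\infty$, using \eqref{psisum} and $\sum_{t\leq T}1/t=\log T+\gamma+o(1)$. The multiples of $\log T$ cancel, because the left side is $O(t^{-2})$ and so has a convergent sum. Thus
\[
\sum_{n=1}^{\infty}\frac{n^{N-2h}}{n^N-w}=-\sum_{1\leq\ell<2h/N}\frac{\zeta^*(2h-\ell N)}{w^{\ell}}-\frac1N\sum_{\rho^N=w}\rho^{1-2h}\psi(1-\rho).
\]
Now substitute $-\psi(1-\rho)=E(\rho)-\log(-\rho)+\frac1{2\rho}$. The last of these three terms contributes $\frac{1}{2N}\sum_\rho\rho^{-2h}$. This vanishes unless $N$ divides $2h$. In that case it equals $\frac12w^{-2h/N}=-\zeta(0)w^{-2h/N}$, which is the term $\ell=2h/N$ of \eqref{pfeq}.
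\end{proof}

The other two lemmas identify the last two terms of \eqref{pfeq}.

\begin{lemma}\label{logs}
For non-real $w$,
\[
\Lambda(w)=\begin{cases}\dfrac{\pi}{\sin(\pi s)}(-w)^{s-1},&s\notin\mathbb{Z},\\[3mm] (-w)^{s-1}\log(-w),&s\in\mathbb{Z}.\end{cases}
\]
\end{lemma}

\begin{proof}
Write $w=|w|e^{i\phi}$ with $0<\phi<2\pi$. The roots are $\rho_\nu=|w|^{1/N}e^{i(\phi+2\pi\nu)/N}$ for $0\leq\nu<N$. Their arguments lie in $(0,2\pi)$, and $1-2h=N(s-1)$. So, with $q:=e^{2\pi is}$,
\[
\log(-\rho_\nu)=\frac{\log|w|+i\phi}{N}-\pi i+\frac{2\pi i\nu}{N},\qquad
\rho_\nu^{1-2h}=-e^{\pi is}(-w)^{s-1}q^{\nu}.
\]
If $s\notin\mathbb{Z}$, then $q^N=1\neq q$. Hence $\sum_\nu q^\nu=0$ and $\sum_\nu\nu q^\nu=N/(q-1)$, which gives
\[
\Lambda(w)=e^{\pi is}(-w)^{s-1}\frac{2\pi i}{q-1}=\frac{\pi}{\sin(\pi s)}(-w)^{s-1}.
\]
If $s\in\mathbb{Z}$, then $s$ is even by Remark \ref{integer}, so $e^{\pi is}=q=1$. The result follows because $\sum_\nu\log(-\rho_\nu)=\log|w|+i(\phi-\pi)=\log(-w)$.
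\end{proof}

From here on, $w_k:=-2\pi ik/x$, and Fourier coefficients are taken with respect to $a$.

\begin{lemma}\label{dual}
The series in \eqref{S} converge absolutely and uniformly in $a$. Moreover $\widehat S(0)=0$, and
\begin{equation}\label{dualeq}
\widehat S(k)=\frac{1}{Nx}\sum_{\rho^N=w_k}\rho^{1-2h}E(\rho)\qquad(k\neq0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\delta iz$, where $\delta=\pm1$ and $\Re(z)>0$. Averaging the two expressions in \eqref{psife}, we get
\[
\psi(1-\rho)+\frac{1}{2\rho}=\Psi(z)+\frac\pi2\cot(\pi\rho)=\Psi(z)-\frac{\delta\pi i}{2}-\frac{\delta\pi i}{e^{2\pi z}-1}.
\]
Since $\log(-\rho)=\log z-\delta\pi i/2$ and $\rho^{1-2h}=(-1)^h\delta iz^{1-2h}$, it follows that
\begin{equation}\label{Ez}
\rho^{1-2h}E(\rho)=(-1)^{h+1}z^{1-2h}\Big\{\frac{\pi}{e^{2\pi z}-1}-\delta i\big(\log z-\Psi(z)\big)\Big\}.
\end{equation}

Denote the right side of \eqref{dualeq} by $c_k$, and fix $k\geq1$. The $2N$ numbers $\rho=\delta iz_{j,k}$, with $\delta=\pm1$ and $j\in\J$, are distinct. They satisfy $\rho^N=\delta^N\varepsilon_jw_k$, because $i^Ne^{i\pi j}=-i\varepsilon_j$. So they are precisely the $N$th roots of $w_k$ together with those of $w_{-k}$, and
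\begin{equation}\label{pair}
c_ke^{2\pi ika}+c_{-k}e^{-2\pi ika}=\frac1{Nx}\sum_{j\in\J}\sum_{\delta=\pm1}(\delta iz_{j,k})^{1-2h}E(\delta iz_{j,k})\exp\big(2\pi i\delta^N\varepsilon_jka\big).
\end{equation}
Insert \eqref{Ez}. The two sums
\[
\sum_{\delta=\pm1}\exp\big(2\pi i\delta^N\varepsilon_jka\big),\qquad\sum_{\delta=\pm1}(-\delta i)\exp\big(2\pi i\delta^N\varepsilon_jka\big)
\]
equal $2\cos(2\pi ka)$ and $2\varepsilon_j\sin(2\pi ka)$ for $N$ odd, and $2e^{2\pi i\varepsilon_jka}$ and $0$ for $N$ even. In both cases, by \eqref{U}, the right side of \eqref{pair} becomes
\[
\frac{(-1)^{h+1}}{N}\,\frac{2\pi}{x}\sum_{j\in\J}z_{j,k}^{1-2h}\,U_{j,k}(a),
\]
which is the sum of the terms of \eqref{S} with index $k$. The points $\delta iz_{j,k}$ lie on $2N$ fixed non-real rays. So by \eqref{E}, every summand in \eqref{pair} is $O(k^{-(2h+1)/N})$, uniformly in $a$. As $2h+1>N$, we conclude that $S(x,a)=\sum_{k\neq0}c_ke^{2\pi ika}$, with absolute and uniform convergence.
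\end{proof}

\section{Proof of the transformation involving the Hurwitz zeta function}\label{secmain}

All the polynomial terms in Theorems \ref{main}, \ref{comp} and \ref{eta} that come from the pole at the origin are collected in
\begin{align}
Q(x,a)&:=\sum_{\ell=0}^{\lfloor2h/N\rfloor}(-1)^\ell\frac{B_\ell(a)}{\ell!}\zeta^*(2h-\ell N)x^{\ell-1}\label{Q}\\
&\phantom{:}=C(x,a)-\sum_{r=0}^{\lfloor\frac hN-\frac12\rfloor}\frac{B_{2r+1}(a)}{(2r+1)!}\zeta^*\big(2h-(2r+1)N\big)x^{2r}.\label{Q2}
\end{align}
The second form is obtained by separating even and odd $\ell$ and using \eqref{euler}. The following lemma holds whether or not $s$ is an integer.

\begin{lemma}\label{key}
The function $D(a):=L(x,a)-Q(x,a)-S(x,a)$ is continuous and integrable on $(0,1]$, and
\[
\widehat D(0)=0,\qquad\widehat D(k)=\frac{\Lambda(w_k)}{Nx}\quad(k\neq0).
\]
\end{lemma}

\begin{proof}
For $y>0$ and $k\in\mathbb{Z}$,
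\[
\int_0^1\frac{e^{-ay}}{1-e^{-y}}\,e^{-2\pi ika}\dd a=\frac{1}{y+2\pi ik}.
\]
The series \eqref{L} converges uniformly on $[a_0,1]$ for every $a_0>0$. Its terms are positive, and their integrals over $(0,1)$ add up to $\zeta(2h)/x<\infty$. Hence $L(x,\cdot)$ is continuous and integrable on $(0,1]$, and so is $D$ by Lemma \ref{dual}. Dominated convergence permits termwise integration, and gives
\[
\widehat L(k)=\frac1x\sum_{n=1}^{\infty}\frac{n^{N-2h}}{n^N-w_k}.
\]
By \eqref{bern} and \eqref{Q},
\[
\widehat Q(0)=\frac{\zeta(2h)}{x}=\widehat L(0),\qquad
\widehat Q(k)=-\frac1x\sum_{\ell=1}^{\lfloor2h/N\rfloor}\frac{\zeta^*(2h-\ell N)}{w_k^{\ell}}\quad(k\neq0).
\]
Now apply Lemma \ref{pf} with $w=w_k$, and Lemma \ref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{integer}, $s\notin\mathbb{Z}$. So Lemmas \ref{key} and \ref{logs} give $\widehat D(0)=0$ and, for $k\neq0$,
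\[
\widehat D(k)=\frac{1}{Nx}\,\frac{\pi}{\sin(\pi s)}\Big(\frac{2\pi ik}{x}\Big)^{s-1}=\frac{\Gamma(s)x^{-s}}{N}\,\Gamma(1-s)(2\pi ik)^{s-1}.
\]
Since $s<1$, \eqref{hur} shows that $\frac1N\Gamma(s)\zeta(s,a)x^{-s}$ has the same Fourier coefficients. By the uniqueness theorem, this function equals $D(a)$ for all $0<a\leq1$. Together with \eqref{Q2} this is \eqref{maineq}, for $N$ does not divide $2h-1$ and so $\zeta^*(1)$ does not occur.
\end{proof}

\section{The generalizations of the formulas for $\zeta(2m+1)$ and $\log\eta(z)$}\label{secint}

In this section $N$ is odd and $h=\frac{N+1}{2}+Nm$ with $m\geq0$, so that $s=-2m$. Lemmas \ref{key} and \ref{logs} now give $\widehat D(0)=0$ and
\begin{equation}\label{Dint}
\widehat D(k)=\frac{x^{2m}}{N}\,\frac{\log(2\pi ik/x)}{(2\pi ik)^{2m+1}}\qquad(k\neq0).
\end{equation}
The last term of \eqref{Q2}, namely $r=m$, is $-\gamma B_{2m+1}(a)x^{2m}/(2m+1)!$.

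\begin{proof}[Proof of Theorem \ref{comp}]
For $m\geq1$ the coefficients \eqref{Dint} are absolutely summable. By the uniqueness theorem, $D$ equals its Fourier series on $(0,1]$. Pairing $k$ with $-k$, we obtain
\[
D(a)=\frac{(-1)^m}{N}\Big(\frac{x}{2\pi}\Big)^{2m}\sum_{k=1}^{\infty}\frac{1}{k^{2m+1}}\Big\{\frac{\cos(2\pi ka)}{2}+\frac{\sin(2\pi ka)}{\pi}\log\frac{2\pi k}{x}\Big\}.
\]
Next, $e^{i\pi(1-2h)j/N}=(-1)^j$ and $(-1)^{h+j}=(-1)^m\varepsilon_j$, so \eqref{S} reads
\[
S(x,a)=\frac{(-1)^m}{N}\Big(\frac{x}{2\pi}\Big)^{2m}\sum_{k=1}^{\infty}\frac{1}{k^{2m+1}}\sum_{j\in\J}\Big\{\frac{\sin(2\pi ka)}{\pi}\big(\Psi(z_{j,k})-\log z_{j,k}\big)-\frac{\varepsilon_j\cos(2\pi ka)}{e^{2\pi z_{j,k}}-1}\Big\}.
\]
As $\sum_{j\in\J}\log z_{j,k}=\log(2\pi k/x)$, the logarithms cancel when we add the two series, and
\[
D(a)+S(x,a)=\frac{(-1)^m}{N}\Big(\frac{x}{2\pi}\Big)^{2m}V(x,a).
\]
Adding \eqref{Q2} gives \eqref{compeq}.
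\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Put $x=2^N\alpha$ in \eqref{compeq}, move the first sum to the left, and multiply by $\alpha^{-2Nm/(N+1)}$. From $\pi^{N+1}=\alpha\beta^N$ we get $2\pi z_{j,k}=(2k)^{1/N}\beta e^{i\pi j/N}$ and
\begin{align*}
\alpha^{-\frac{2Nm}{N+1}}\Big(\frac{x}{2\pi}\Big)^{2m}&=2^{2m(N-1)}\beta^{-\frac{2Nm}{N+1}},\\
\tfrac12\,\alpha^{-\frac{2Nm}{N+1}}(2\pi)^{2h-2rN}x^{2r-1}&=2^{2Nm}\alpha^{\frac{2r}{N+1}}\beta^{N+\frac{2N^2(m-r)}{N+1}}.
\end{align*}
The first identity converts the terms containing $\gamma$ and $V$. The second converts $C(x,a)$, in which $2h-2rN=N+1+2N(m-r)$ and $(-1)^{h+1+rN}=(-1)^{m+\frac{N+3}{2}+r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eta}]
Lerch's formula \cite[25.11.18]{nist} states that $\zeta'(0,a)=\log\big(\Gamma(a)/\sqrt{2\pi}\big)$. Differentiating \eqref{hur} at $\sigma=0$, we see that this function has mean zero and Fourier coefficients $(\gamma+\log(2\pi ik))/(2\pi ik)$ for $k\neq0$. Hence \eqref{Dint} with $m=0$, \eqref{bern} with $\ell=1$ and the uniqueness theorem give
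\[
ND(a)=\log\frac{\Gamma(a)}{\sqrt{2\pi}}+(\gamma+\log x)\Big(a-\frac12\Big).
\]
Since $Q(x,a)=C(x,a)-\gamma(a-\frac12)$ by \eqref{Q2}, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{con}

The proof explains the role of the parity of $N$. For $N$ even, the roots $\rho$ and $-\rho$ belong to the same frequency $k$. Only the odd part of $E$ survives, and this is elementary by the reflection formula in \eqref{psife}. For $N$ odd, they belong to opposite frequencies, and the even part $\log z-\Psi(z)$ remains as the coefficient of $\sin(2\pi ka)$. The hypothesis $h\geq N/2$ is what makes the series of Lemma \ref{dual} converge absolutely. The supplementary results of \cite{dgkm} for $h<N/2$ are not considered here.

We did not need the evaluation \cite[Theorem 1.2]{dgkm} of the sum of Raabe integrals,
\begin{equation}\label{raabe}
\sum_{k=1}^{\infty}\int_0^\infty\frac{t\cos t}{t^2+k^2u^2}\dd t=\frac12\Big\{\log\frac{u}{2\pi}-\Psi\Big(\frac{u}{2\pi}\Big)\Big\}\qquad(\Re(u)>0).
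\end{equation}
It too follows quickly from \eqref{psisum}, by the classical passage from Euler's summation formula to Poisson's. Put $z=u/(2\pi)$ and
\[
f(v):=\frac{v}{v^2+z^2}=\frac12\Big(\frac{1}{v-iz}+\frac1{v+iz}\Big).
\]
Then $f$ vanishes at $0$ and at $\infty$, and $f'$ is integrable on $(0,\infty)$. After the substitution $t=2\pi kv$ and an integration by parts, the $k$th integral in \eqref{raabe} becomes $-\int_0^\infty f'(v)\frac{\sin(2\pi kv)}{2\pi k}\dd v$. The series $-\sum_{k\geq1}\frac{\sin(2\pi kv)}{\pi k}$ has uniformly bounded partial sums and converges to $v-\lfloor v\rfloor-\frac12$ for $v\notin\mathbb{Z}$. By dominated convergence and Euler's summation formula, twice the left side of \eqref{raabe} is therefore
\[
\int_0^\infty f'(v)\Big(v-\lfloor v\rfloor-\frac12\Big)\dd v=\lim_{T\to\infty}\bigg(\sum_{n=1}^Tf(n)-\int_0^Tf(v)\dd v\bigg).
\]
The sum is $\log T-\Psi(z)+o(1)$ by \eqref{psisum} and \eqref{psife}, and the last integral is $\log T-\log z+o(1)$. This proves \eqref{raabe}.

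\end{document}
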